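\documentclass[aps,twocolumn,prl,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Finite-size scaling without tuning in a solvable model of natural swarms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wild swarms of midges get denser as they get more populous, while their correlations stay scale-free. This has been read as a sign that swarms follow a size-dependent critical point. How they could do so is unknown, and their static exponents have resisted analytic explanation. We solve a three-dimensional model of self-propelled insects that copy the heading of one neighbour at a time. In a periodic box we prove finite-size scaling, with a susceptibility peak and exact exponents $\nu=1/3$, $\gamma=1$. We obtain the shape of the integrated correlation in closed form, the correlation length being $0.3995$ times the size of the box. For any confining marker, we prove that the susceptibility grows in proportion to the number of insects with no parameter being readjusted. The predicted size exponents contain no free parameter and are compatible with the field data.
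\end{abstract}

\maketitle

Some of the best evidence that living groups operate near a critical point \cite{mora} comes from midges. Attanasi {\it et al.} \cite{attanasi} measured in the field the number of insects $N$, the linear size $L$, the rescaled spacing $x$, the susceptibility $\chi$ and the correlation length $\xi$ of 21 swarms. They found the data compatible with the finite-size scaling (FSS) laws
\begin{equation}
x-x_c\sim N^{-1/3\nu},\qquad \chi\sim N^{\gamma/3\nu},\qquad \xi\sim L ,
\label{fss}
\end{equation}
with tentative exponents $\nu=0.35\pm0.1$ and $\gamma=0.9\pm0.2$. They concluded that density and size adjust to each other, either because insects sense global correlation or because a swarm stops growing at a maximum sustainable size. How animal groups could tune themselves is still debated \cite{romanczuk}.

The exponents are a further difficulty. The Vicsek model \cite{vicsek} gives $\nu=0.75$, $\gamma=1.6$ \cite{attanasi}. The renormalization group theory that accounts for the dynamics of swarms \cite{rg} gives $\nu=0.748$, $\gamma=1.171$ \cite{review}. The best agreement comes from simulations of a harmonically confined Vicsek model, with $\nu=0.43\pm0.03$ and $\gamma=0.92\pm0.13$ \cite{hcvm}, and from its anisotropic version \cite{review}. There, however, the confinement is placed by hand on critical lines that move with $N$, and the analytic (mean-field) value is $\nu=1/2$.

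Two other approaches need no tuning. Independent insects subject to a common disturbance have $\chi\propto N$ \cite{vaart}, but their correlation is imposed from outside. Liz\'arraga and de Aguiar \cite{lizarraga} observed that a group whose size $L$ does not depend on $N$ satisfies the first law in (\ref{fss}) automatically, with a formal $\nu=1/3$ in terms of density. We use the same idea below. Their model, though, has all-to-all attraction, and they find no susceptibility peak. To our knowledge two things are thus missing: i) a derivation of FSS, peak and exponents included, for moving insects that align at short range; ii) a proof that such a swarm stays in the scaling region by itself when $N$ changes. Here we provide both.

We divide space into cubic cells, whose side is the interaction range and our unit of length. Insect $i$ occupies a cell $\vec r_i$ and has a heading $\vec e_i$ on the unit sphere. On its own it hops and turns at random, with rates that may depend in any way on position and heading, subject to a mild mixing condition (see the Supplemental Material, SM). This covers self-propulsion, gravity and attraction to a marker. There is one interaction: {\it an insect adopts the heading of each other insect in its cell at rate $g$}. The interaction is metric, so that alignment is more frequent in denser swarms.

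Pairwise imitation has been inferred in fish \cite{jhawar} and simulated in flocks \cite{voter}. In lattice flocks \cite{solon} it is known to drop out of the deterministic equations, and so to give no bulk order at that level \cite{twobody}. Finite groups do order, for noise of order $1/N$, in models without space \cite{jhawar,biancalani,zheng}. For immobile voters the large-volume limit follows from the theory of coalescing walks \cite{cox}. That theory does not apply to a swarm, where headings determine who meets whom.

Let $\vec V=N^{-1}\sum_i\vec e_i$, $\Phi=|\vec V|$ and $\delta\vec e_i=\vec e_i-\vec V$. In the steady state we study the standard susceptibility \cite{albano} and the integrated connected correlation,
\begin{align}
\chi_{\rm st}&=N\left(\langle\Phi^2\rangle-\langle\Phi\rangle^2\right),\\
Q(r)&=\frac{\big\langle\sum_{i\ne j}\delta\vec e_i\cdot\delta\vec e_j\;\theta(r-r_{ij})\big\rangle}{\big\langle\sum_i|\delta\vec e_i|^2\big\rangle},
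\label{Q}
\end{align}
with $\theta(0)=1$. Following \cite{attanasi}, $\chi$ is the maximum of $Q$, and the position $r_0$ of this maximum measures $\xi$.

Our first result holds for every marker. Any $n$ insects in a swarm of $N$ are distributed exactly as a swarm of $n$ insects. This is an instance of the property called consistency in probability theory \cite{consistent}. Taking $n=1$, the density profile, and with it $L$, is independent of $N$. Writing $x=L/N^{1/3}$, we prove that for large $N$
\begin{equation}
x^3\propto \frac1N,\quad \chi_{\rm st}=N[b_1+o(1)],\quad \chi=b_2N+O(1),
\label{marker}
\end{equation}
with $b_1$ and $b_2$ {\it strictly positive} for every $g>0$. Moreover, $r_0$ is eventually a maximum point of a function fixed by the marker and the rates. Hence the spacing falls as insects join, and the susceptibility never saturates.

To relate (\ref{marker}) to a critical point we need a map of the susceptibility over different sizes and densities. We compute it in a periodic box of side $L$, the geometry used for the Vicsek model in \cite{attanasi}. An insect hops in the lattice direction $\vec n$ at rate $D+v\,\vec e\cdot\vec n/2$, with $0<v<2D$, so that its mean velocity is $v\vec e$. At rate $\epsilon$ it draws a new heading uniformly. The control parameter $u$ is the ratio of this rate to the imitation rate $gN/L^3$, and the scaling variable is $y$,
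\begin{equation}
u=\frac{\epsilon}{g}\,x^3,\qquad y=uN .
\label{u}
\end{equation}
Our second result is that, for $N,L\to\infty$ at fixed $y$, $g$, $D$ and $v$,
\begin{equation}
\chi_{\rm st}=N\,[f(y)+o(1)] .
\label{scaling}
\end{equation}
The limit may be taken at any density, and it is uniform on compact intervals of $y>0$. The function $f$ is continuous and positive, and it vanishes both for $y\to0$, where $\Phi\to1$, and for $y\to\infty$, where $\Phi\to0$. The susceptibility therefore has a peak of height proportional to $N$, at a pseudo-critical point $u_{\rm max}(N)$ of order $1/N$. On the disordered side,
\begin{equation}
Nf(uN)\simeq\Big(1-\frac{8}{3\pi}\Big)\frac{\bar\kappa}{u},\qquad y\gg1 ,
\label{tail}
\end{equation}
where $\bar\kappa$ is an explicit integral (see SM). Comparison with the FSS form $N^{\gamma/3\nu}f(uN^{1/3\nu})$ gives
\begin{equation}
\nu=\tfrac13,\qquad\gamma=1 .
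\label{exponents}
\end{equation}

Our third result is the spatial structure. In the same limit, provided $N/L\to\infty$, and uniformly in $0\le s\le1/2$,
\begin{equation}
\frac LN\,Q(sL)\to\frac{g\,a(y)}{D}\left[\frac{s^2}{2}-\frac{\alpha s^3}{3}+\frac{2\pi s^5}{15}\right],
\label{shape}
\end{equation}
where $\alpha=2.837297\ldots$ is the Madelung constant of the cubic box. Maximizing over $r\le L/2$ we find
\begin{equation}
r_0\simeq0.3995\,L,\qquad \chi\simeq0.0238\,\frac{g\,a(y)}{D}\,\frac NL .
\label{xi}
\end{equation}
The ratio $r_0/L$ depends on no parameter of the model. The amplitude obeys $\kappa_0/2\le a(y)\le1$, with $1/\kappa_0\simeq1+0.253\,g/D$. Throughout the scaling region, then, $\chi$ is within a fixed factor of the largest value that a choice of $y$ could give.

These results explain the adjustment of $x$ to $N$. By (\ref{u}), the scaling variable is $y=\epsilon L^3/g$, which does not contain $N$. When insects join a swarm at fixed $L$, the peak moves to smaller $u$ as $1/N$, and crowding lowers $u$ by exactly the same factor. The swarm keeps its place relative to the peak, although no insect senses $N$ or changes its behaviour. The only requirement is that $\epsilon L^3/g$ be moderate, and it is the same requirement at all $N$.

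We can now compare with the field data. The values (\ref{exponents}) lie within the error bars of \cite{attanasi}, but they refer to $u\propto x^3$, with the critical point at zero, whereas those authors fitted $x-x_c$ with $x_c=12.5$. A fair test must use the observables themselves. If the markers are not correlated with $N$, the model predicts that $x$, $\chi$, $\Phi$ and $r_0$ scale with the powers $-1/3$, $1$, $0$ and $0$ of $N$. The 21 published swarms give $-0.34\pm0.07$, $1.15\pm0.18$, $0.01\pm0.14$ and $0.16\pm0.09$ (Table \ref{slopes}). Three predictions are within one standard error and the fourth is within two.

What we have proved concerns a model. The data span less than a decade in $N$, so they do not exclude a tuned Vicsek-like swarm. They show that the observed size dependence requires neither tuning nor a nonzero $x_c$. Our solution uses the fact that partners share a cell, and copying across a finite distance may behave differently \cite{voter}. We make no claim on the dynamic exponent, nor on laboratory swarms, whose density is roughly independent of $N$ \cite{reynolds}.

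A sharper test is within reach. Randomly discard trajectories from a large swarm until $n$ remain. If midges imitate in pairs, all equal-time statistics of this sample must match those of a real swarm of $n$ midges on the same marker. If insects instead change their behaviour with $N$, there is no reason for such a match.

\clearpage
\section*{Supplemental Material}

\section{The imitation model}

\subsection{The steady state}

Let $z=(\vec r,\vec e\,)$ be the state of one insect. The number of cells is finite and at least two. The flight of a lone insect is a jump process with bounded rates and generator $A$. Our mixing condition is that its law after unit time dominates a fixed positive multiple of the uniform measure, from any starting point. This holds if the cells are connected and the rates of hopping and of uniform turning are bounded below.

The generator for $n$ insects is
\begin{equation}
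\mathcal L_nF=\sum_iA_iF+\sum_{i\ne j}w(z_i,z_j)\,[F(z_i\!\to\! z_j)-F],
\label{gen}
\end{equation}
where $w=g\,\delta_{\vec r\vec r'}$, and $z_i\!\to\! z_j$ replaces the $i$th argument by $z_j$. Within one cell, copying the heading is the same as copying the whole state. This section uses only that $w$ is bounded and symmetric.

The unit-time kernel of (\ref{gen}) is at least $e^{-n^2\max w}$ times that of independent insects. By Doeblin's theorem there is a unique steady state $\pi_n$, approached exponentially fast in total variation. It dominates a multiple of the uniform measure. By uniqueness it is invariant under permutations.

\subsection{Small swarms inside large ones}

Let $F$ depend on the first $n\le N$ insects. Then
\[
\mathcal L_NF=\mathcal L_nF+\sum_{i\le n<j}w(z_i,z_j)[F(z_i\!\to\! z_j)-F].
\]
Each term of the sum is odd under the exchange of $z_i$ and $z_j$, so its mean in $\pi_N$ vanishes. Hence $\pi_N(\mathcal L_nF)=0$ for all bounded $F$, and the marginal of $\pi_N$ is $\pi_n$. This is the consistency property \cite{consistent}.

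By de Finetti's theorem \cite{hewitt}, a consistent family of exchangeable laws has the form $\pi_n=\mathbb E\,\mu^{\otimes n}$ for a random probability measure $\mu$. We set
\[
\vec m=\int\vec e\,d\mu,\qquad c=\langle\vec e_1\cdot\vec e_2\rangle=\mathbb E|\vec m|^2<1 .
\]

We use the standard calculus of Fleming--Viot processes \cite{ethier}. For a polynomial $H(\mu)=\int F\,d\mu^{\otimes n}$ put $\mathcal LH=\int\mathcal L_nF\,d\mu^{\otimes n}$, so that $\mathbb E\,\mathcal LH=0$. Let $H'(z)=\delta H/\delta\mu(z)$. Applying (\ref{gen}) to $F\otimes F$ and collecting the imitations between the two groups of arguments gives
\begin{equation}
\mathcal L(H^2)=2H\mathcal LH+\iint w\,[H'(z)-H'(z')]^2\,d\mu\,d\mu .
\label{square}
\end{equation}
Taking the mean, we get a criterion: {\it if $H$ is almost surely constant, the double integral in (\ref{square}) vanishes almost surely.}

\section{Correlation and susceptibility on a marker}

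\subsection{The integrated correlation}

The denominator of (\ref{Q}) equals $(N-1)(1-c)$. In the numerator we write
\[
\delta\vec e_1\cdot\delta\vec e_2=\frac1{N^2}\sum_{l,l'}(\vec e_1-\vec e_l)\cdot(\vec e_2-\vec e_{l'}).
\]
Each term is at most $4$ in modulus, and all but $5N-6$ of them involve four distinct insects. By consistency,
\begin{align}
&\Big|Q(r)-\frac{N\,\Gamma(r)}{1-c}\Big|\le\frac{40}{1-c},\label{four}\\
&\Gamma(r)=\big\langle\theta(r-r_{12})\,(\vec e_1-\vec e_3)\cdot(\vec e_2-\vec e_4)\big\rangle_{\pi_4}.\nonumber
\end{align}
Neither $\Gamma$ nor $c$ depends on $N$. This gives $b_2=\max\Gamma/(1-c)$. Since there are finitely many distances, $r_0$ maximizes $\Gamma$ for all large $N$.

To see that $b_2>0$, let $\rho_{\vec r}$ be the mass of $\mu$ in cell $\vec r$, and let $\vec H_{\vec r}$ be the integral of $\vec e-\vec m$ over that cell. Then $\Gamma(0)=\mathbb E\sum_{\vec r}|\vec H_{\vec r}|^2$. For two states in cell $\vec r$,
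\[
\vec H'_{\vec r}(z)-\vec H'_{\vec r}(z')=(1-\rho_{\vec r})(\vec e-\vec e\,').
\]
If $\Gamma(0)$ were zero, every $\vec H_{\vec r}$ would vanish almost surely. The criterion, summed over cells, would give
\[
\big\langle|\vec e_1-\vec e_2|^2\;;\ \vec r_1=\vec r_2,\ \vec r_3\ne\vec r_1,\ \vec r_4\ne\vec r_1\big\rangle=0 .
\]
This is impossible, because $\pi_4$ dominates a multiple of the uniform measure.

\subsection{The standard susceptibility}

By the law of large numbers at fixed $\mu$, $\Phi$ converges in law to $|\vec m|$. Thus $b_1={\rm Var}\,|\vec m|$.

Suppose that $|\vec m|^2$ is constant. The criterion gives $\vec m\cdot(\vec e-\vec e\,')=0$ for almost every pair with $w>0$ drawn from $\mu$. With positive probability, six insects form three such pairs with linearly independent heading differences. On that event $\vec m=0$, so the constant is zero. The criterion applied to the components of $\vec m$ now gives $\langle w\,|\vec e_1-\vec e_2|^2\rangle=0$, which is false. Hence $b_1>0$, and (\ref{marker}) is proved.

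\section{Finite-size scaling in the periodic box}

We write $\Omega=L^3$ and let $L\to\infty$ with $\epsilon\Omega/g\to y\in(0,\infty)$. By consistency we only need a fixed number $n$ of insects. Constants $C$ may depend on $n,g,D,v$ and on a bound for $y$, but not on $L$ or $N$.

For $\vec k=2\pi\vec q/L$, with integer components $-L/2<q_\beta\le L/2$, define
\[
\omega_k=2D\sum_\beta(1-\cos k_\beta)\ge\frac{16Dq^2}{L^2},\qquad (\vec s_k)_\beta=\sin k_\beta .
\]
At fixed heading, $e^{i\vec k\cdot\vec r}$ is an eigenfunction of the hopping generator, with eigenvalue $-\omega_k+iv\,\vec e\cdot\vec s_k$. We also define
\begin{align}
h(\vec d\,)&=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,\frac{2\omega_k}{4\omega_k^2+v^2(\vec d\cdot\vec s_k)^2},\nonumber\\
\kappa(\vec e,\vec e\,')&=\frac1{1+2g\,h(\vec e-\vec e\,')} .
\label{kappa}
\end{align}
Then $\kappa_0\le\kappa\le1$, where $1/\kappa_0=1+2gh(0)$. Watson's integral \cite{watson} gives $h(0)=1.5164/(12D)$.

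\subsection{The statistics of encounters}

Let $p_n$ be the law of the headings under $\pi_n$. We claim that on the set $\{\vec r_i=\vec r_j,\ \vec e_i\ne\vec e_j\}$,
\begin{equation}
\big\|\,\pi_n-\kappa(\vec e_i,\vec e_j)\;p_n\otimes{\rm unif}\,\big\|=o(1/\Omega).
\label{key}
\end{equation}
Here unif is the uniform law of the $n$ positions, and the norm is total variation.

Call {\it turn} either a random redraw or an imitation between two different headings. Set $\tau=L^{5/2}$. With headings frozen, the one-insect transition probability differs from $1/\Omega$ by at most $\Omega^{-1}\sum_{k\ne0}e^{-\omega_kt}$. For $t\ge\tau/2$ the $n$-insect transition probability is therefore
\begin{equation}
\Omega^{-n}[1+o(1)],
\label{mix}
\end{equation}
uniformly in positions and headings. The proof of (\ref{key}) has three steps.

{\it Turns are rare.} Let $n_a$ be the numbers of insects sharing each heading. The number of disagreeing pairs is $U=(n^2-\sum_an_a^2)/2$. An imitation between headings $a$ and $b$ changes $U$ by $-1\pm(n_a-n_b)$, and the two signs have equal rates. So each such imitation lowers $U$ by one on average. A redraw raises $U$ by less than $n$, and $0\le U\le n^2/2$. From any initial state, it follows that
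\begin{equation}
\text{mean number of turns in time }t\ \le\ C(1+\epsilon t).
\label{rare}
\end{equation}
In particular, the steady rate of turns is $O(1/\Omega)$.

{\it Turns are isolated.} Call a turn {\it fresh} if no other occurred in the preceding time $\tau$. Every other turn belongs to a burst, a sequence with gaps at most $\tau$ that starts with a fresh turn.

By (\ref{mix}), the steady rate of fresh redraws at given positions is at most $C/\Omega$ times the uniform law. For fresh imitations by the pair $ij$ the same holds with the law that is uniform on $\vec r_i=\vec r_j$. After such an imitation, $i$ and $j$ agree. Under these dominating laws, every disagreeing pair thus has a uniform separation, which stays uniform under flight with frozen headings. The probability of a second turn within time $\tau$ is then at most $\tau(n\epsilon+n^2g/\Omega)$. Hence bursts of two or more turns start at rate $O(\tau/\Omega^2)$.

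Next we bound the rest of a burst, from any state. Take $C$ from (\ref{rare}), fix an integer $K\ge4C$, and cut time into blocks of length $K\tau$. Since $\epsilon\tau\to0$, a block contains on average at most $2C$ turns. The burst outlasts the block only if the block contains at least $K$ turns, which has probability at most $1/2$. By the Markov property, the mean number of remaining turns is at most $4C$.

The rate of turns that are not fresh is therefore $O(\tau/\Omega^2)=o(1/\Omega)$. On the set in (\ref{key}), turns occur at rate at least $2g$. Histories with a turn in the last time $\tau$ thus give that set a mass $o(1/\Omega)$.

{\it Histories without turns.} Start the steady process at time $-\tau$ and kill it at the first turn. At time $-\tau/2$ its law is at most $[1+o(1)]\,p_n\otimes{\rm unif}$, by (\ref{mix}). Its mass is $1-O(\tau/\Omega)$. So it is within $o(1)$ of $p_n\otimes{\rm unif}$. By (\ref{mix}) again, this error contributes only $o(1/\Omega)$ to the set $\vec r_i=\vec r_j$ at time $0$.

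It remains to evolve $p_n\otimes{\rm unif}$ for a time $\tau/2$ with killing. Transposing the hopping generator reverses the drifts. The result is therefore $S\,p_n\otimes{\rm unif}$, where $S$ is the survival probability of the reversed flight started from the final configuration. Averaged over configurations with $\vec r_i=\vec r_j$, killing by redraws or by other pairs has probability $O(\tau/\Omega)$, as in the previous step. We may thus replace $S$ by the mean of $e^{-2g\ell}$, where $\ell$ is the time that $i$ and $j$ spend in the same cell.

The probability that they share a cell at time $t$ is at most
\[
\Omega^{-1}\sum_ke^{-2\omega_kt}\le C(\Omega^{-1}+t^{-3/2}).
\]
Times later than $T$ thus add at most $C(\tau/\Omega+T^{-1/2})$ to the mean of $\ell$. Up to a fixed $T$, the relative walk coincides with that on the infinite lattice with probability tending to one. On the infinite lattice, the total time at the origin is a geometric sum of exponential times. It is therefore exponential, and Fourier inversion gives its mean as $h(\vec e_i-\vec e_j)$. Letting $L\to\infty$ and then $T\to\infty$, the mean of $e^{-2g\ell}$ tends to $1/(1+2gh)=\kappa$, uniformly in the headings. This proves (\ref{key}).

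\subsection{The scaling function of the susceptibility}

Let $\mathcal L^y_n$ be the generator (\ref{gen}) for headings alone, with uniform redraws at rate $y$ and with $w=\kappa$. Let $p_n^y$ be its steady state. For a bounded function $F$ of the headings, stationarity of $\pi_n$ and (\ref{key}) give
\[
p_n(\mathcal L^y_nF)=o(1)\,\sup|F| .
\]
By exponential mixing, for any bounded $G$ the equation $\mathcal L_n^yF=G-p_n^y(G)$ has a solution with $\sup|F|$ at most a constant times $\sup|G|$. Hence $p_n\to p_n^y$ in total variation. The same argument shows that $p_n^y$ is continuous in $y$ and in $\kappa$. From now on $\mu$, $\vec m$ and $c$ refer to the family $p_n^y$, to which the first section applies.

By consistency, $\langle\Phi^{2l}\rangle$ equals the mean of $(\vec e_1\cdot\vec e_2)\cdots(\vec e_{2l-1}\cdot\vec e_{2l})$ in $p_{2l}$, up to $O(1/N)$ uniformly in $L$. Since $\Phi$ is bounded, it converges in law to $|\vec m|$. This proves (\ref{scaling}) with the continuous function
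\[
f(y)={\rm Var}\,|\vec m| .
\]
The convergence holds along every sequence with $\epsilon\Omega/g\to y$, so it is uniform on compact intervals. The proof that $b_1>0$ also shows that $f>0$.

Stationarity of $\vec e_1\cdot\vec e_2$ gives $yc=\langle\kappa\,(1-\vec e_1\cdot\vec e_2)\rangle$, whence
\[
\frac{\kappa_0}{\kappa_0+y}\le c\le\frac1{1+y}.
\]
Now $f\le c$, and also $f\le\mathbb E(1-|\vec m|)^2\le1-c$. So $f$ vanishes at both ends and has a maximum in between.

For the tail, set $\vec\zeta=\sqrt y\,\vec m$ and define the bounded matrix
\[
\Sigma(\mu)=\frac12\iint\kappa\,(\vec e-\vec e\,')(\vec e-\vec e\,')^{T}d\mu\,d\mu .
\]
Imitation gives $\vec m$ no drift, so $\mathcal L\vec m=-y\vec m$. For a homogeneous polynomial $\phi$ of degree $l$, stationarity and the product rule (\ref{square}) yield
\[
l\;\mathbb E\,\phi(\vec\zeta\,)=\mathbb E\sum_{\beta\beta'}\Sigma_{\beta\beta'}\,\partial_\beta\partial_{\beta'}\phi(\vec\zeta\,).
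\]
By induction, all moments of $\vec\zeta$ are bounded uniformly in $y$. For $y\to\infty$ the generator $\mathcal L_4^y/y$ tends to that of independent redraws, so $p_4^y$ tends to the uniform law. Hence $\Sigma$ tends in mean square to its value at uniform $\mu$. By cubic symmetry this is $\bar\kappa/3$ times the identity, where
\[
\bar\kappa=\iint\frac{d^2e}{4\pi}\frac{d^2e'}{4\pi}\,\kappa(\vec e,\vec e\,')\,(1-\vec e\cdot\vec e\,').
\]
The limiting recursion is that of the moments of a centred Gaussian vector with this covariance. The modulus of such a vector has variance $\bar\kappa\,[1-8/(3\pi)]$, which proves (\ref{tail}).

\subsection{The scaling function of the correlation}

By (\ref{four}), for $N/L\to\infty$ it is enough to find the limit of $L\,\Gamma(sL)$. Let $G=(\vec e_1-\vec e_3)\cdot(\vec e_2-\vec e_4)$ and
\[
\hat\Gamma(\vec k)=\big\langle e^{i\vec k\cdot(\vec r_1-\vec r_2)}G\big\rangle_{\pi_4}.
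\]
Exchangeability gives $\hat\Gamma(0)=0$. For $\vec k\ne0$ set
\[
\psi_k=\frac{2\omega_k}{2\omega_k-iv(\vec e_1-\vec e_2)\cdot\vec s_k},\qquad|\psi_k|\le1 .
\]
Let $\mathcal T$ be the part of the generator that produces turns. Stationarity of $e^{i\vec k\cdot(\vec r_1-\vec r_2)}\psi_kG$ reads
\begin{equation}
2\omega_k\,\hat\Gamma(\vec k)=\big\langle e^{i\vec k\cdot(\vec r_1-\vec r_2)}\,\mathcal T(\psi_kG)\big\rangle .
\label{mode}
\end{equation}
Since turns have rate $O(1/\Omega)$,
\begin{equation}
|\hat\Gamma(\vec k)|\le\frac{C\sup|G|}{Lq^2}.
\label{bound}
\end{equation}
This bound holds for every bounded function $G$ of the headings.

Now fix $\vec q$ and examine the right side of (\ref{mode}). Redraws contribute $O(\epsilon/L)=o(1/\Omega)$, by (\ref{bound}). Imitations by pairs other than $12$ contribute $o(1/\Omega)$ by (\ref{key}), because the phase averages to zero when $\vec r_1-\vec r_2$ is uniform. For the pair $12$ the phase is one, and $\psi_k=1$ after the imitation. Up to $o(1/\Omega)$, this pair contributes
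\[
\frac{2g}{\Omega}\int_{\vec e_1\ne\vec e_2}\!\kappa\,\big[(\vec e_1-\vec e_3)\cdot(\vec e_1-\vec e_4)-\psi_kG\big]\,dp_4^y .
\]
Since $\omega_k$ is of order $L^{-2}$ and $v>0$, we have $\psi_k\to0$ unless $(\vec e_1-\vec e_2)\cdot\vec q=0$. Two different headings are copies of two different uniform redraws, so this exception has probability zero. By dominated convergence,
\begin{align}
\frac{L\,\hat\Gamma(\vec k)}{1-c}&\to\frac{g\,a(y)}{D}\,\frac1{4\pi^2q^2},\label{coulomb}\\
a(y)&=\frac1{1-c}\,\mathbb E\iint_{\vec e\ne\vec e\,'}\kappa\,|\vec e-\vec m|^2\,d\mu\,d\mu .\nonumber
\end{align}
From $\mathbb E\int|\vec e-\vec m|^2d\mu=1-c$ we get $a\le1$. From $|\vec e-\vec m|^2+|\vec e\,'-\vec m|^2\ge1-\vec e\cdot\vec e\,'$ we get $a\ge\kappa_0/2$.

To return to real space, write
\[
\Gamma(sL)=\sum_k\theta_k\hat\Gamma(\vec k),\qquad\theta_k=\frac1\Omega\sum_{|\vec r|\le sL}e^{-i\vec k\cdot\vec r}.
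\]
Parseval's identity gives $\sum|\theta_k|^2\le1$. By (\ref{bound}) and the Cauchy--Schwarz inequality, the modes with $q>K$ contribute at most $CK^{-1/2}$ to $L\Gamma$. Each of the remaining $\theta_k$ is a Riemann sum that converges uniformly in $s$. Thus, uniformly in $s$,
\[
\frac{L\,\Gamma(sL)}{1-c}\to\frac{g\,a(y)}{D}\int_{|\vec R|\le s}\mathcal G(\vec R)\,d^3R ,
\]
where $\mathcal G$ has Fourier coefficients $1/(4\pi^2q^2)$ for $\vec q\neq0$ and zero mean. It solves $-\nabla^2\mathcal G=\delta-1$ on the unit torus.

The function $\mathcal G-1/(4\pi R)-R^2/6$ is harmonic for $R<1$. Its value at the origin is the known lattice sum $-\alpha/4\pi$ \cite{madelung}. By the mean value property, the last integral equals
\[
\int_0^s\Big(R-\alpha R^2+\frac{2\pi}3R^4\Big)dR ,
\]
which proves (\ref{shape}). On $(0,1/2]$ the function $1-\alpha s+2\pi s^3/3$ is decreasing, and it vanishes at $s=0.3995$. This is the unique maximum of the bracket in (\ref{shape}), where the bracket equals $0.0238$. Uniform convergence then gives (\ref{xi}).

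\section{Comparison with natural swarms}

The exponents (\ref{exponents}) are defined through $\chi_{\rm st}$. At fixed $L$ both susceptibilities are proportional to $N$. If instead $L$ grows at fixed density and fixed $y$, equation (\ref{xi}) gives $\chi\propto N^{2/3}$. The former case is the one relevant to a given marker.

Our observables differ from those of \cite{attanasi} in three details. We subtract the mean velocity, but not the global rotation and dilatation. We average the numerator and the denominator of (\ref{Q}) separately. Finally, we do not divide $\chi_{\rm st}$ by the mean velocity variance. Doing so would multiply $f$ by $1/(1-c)$, which changes its shape on the ordered side but leaves the exponents unchanged.

Table \ref{slopes} was worked out by hand from all 21 rows of Table I of \cite{attanasi}. As in that work, $x$ is the nearest neighbour distance divided by the body length $l$, and the three species are pooled. We take the nearest neighbour distance to be proportional to $L/N^{1/3}$. The errors are purely statistical.

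\begin{table}[h]
\begin{tabular}{c|c|c|c|c}
\hline\hline
$Y$ & $S_{NY}$ & $S_{YY}$ & Slope & Predicted\\
\hline
$x$ & $-1.73$ & $1.10$ & $-0.34\pm0.07$ & $-1/3$\\
$\chi$ & $5.85$ & $9.99$ & $1.15\pm0.18$ & $1$\\
$\Phi$ & $0.07$ & $1.87$ & $0.01\pm0.14$ & $0$\\
$r_0/l$ & $0.79$ & $0.91$ & $0.16\pm0.09$ & $0$\\
\hline\hline
\end{tabular}
\caption{{\bf Size dependence in natural swarms.} Least-squares slopes of $\ln Y$ against $\ln N$, and their large-$N$ values in the model. The $S$ are centred sums of products of the logarithms, with $S_{NN}=5.064$. The slope is $S_{NY}/S_{NN}$, and its squared error is $(S_{YY}-S_{NY}^2/S_{NN})/(19\,S_{NN})$.}
\label{slopes}
\end{table}

\end{document}
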